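\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Harmonic Toeplitz operators on non-smooth domains]{Eigenvalue Asymptotics for Harmonic Toeplitz Operators on Non-Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Toeplitz operator $T_V$ on the harmonic Bergman space of a bounded domain $\Omega\subset\R^d$, $d\ge2$, with symbol $V=a\dist(\cdot,\partial\Omega)^\gamma$, $\gamma>0$. For $C^\infty$ data and $a>0$, Bruneau and Raikov obtained a Weyl law with relative remainder $O(\lambda^{1/\gamma})$. First, we prove the same estimate for Lipschitz $a$ and $\partial\Omega\in C^{1,\alpha}$, $\alpha>1/2$, and show that it can fail for each $\alpha<1/2$, even if $a=1$. More generally, for $\partial\Omega\in C^{1,\alpha}$ and $a\in C^{0,\beta}$ the optimal exponent is $\min\{2\alpha,\beta\}/\gamma$ in every dimension. Next, we find the main asymptotic term for sign-changing $a$ on domains with rectifiable boundary, including all Lipschitz domains, under a condition on the Minkowski content. Finally, we transfer the asymptotics to the perturbed Krein Laplacian with no loss in the remainder.
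\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a bounded domain in $\R^d$, $d\ge2$, and put $n:=d-1$. Denote by $\cH(\Omega)$ the space of square integrable harmonic functions in $\Omega$, and by $P$ the orthogonal projection of $L^2(\Omega)$ onto it. We consider the harmonic Toeplitz operator $T_V:=PV$, acting in $\cH(\Omega)$, with symbol
\begin{equation}\label{V}
V=r^\gamma a,\qquad r:=\dist(\cdot,\R^d\setminus\Omega),\quad \gamma>0,\quad a\in L^\infty(\Omega;\R).
\end{equation}
This operator is self-adjoint and compact. Let $n_\pm(\lambda;T_V)$ be the number of eigenvalues of $\pm T_V$ exceeding $\lambda>0$. Bruneau and Raikov \cite[Theorem 3.1]{BR} proved that
\begin{equation}\label{W}
n_+(\lambda;T_V)=\mathcal C\lambda^{-n/\gamma}\bigl(1+O(\lambda^{\kappa/\gamma})\bigr),\qquad\lambda\downarrow0,
\end{equation}
with $\kappa=1$, provided that $\partial\Omega\in C^\infty$, $V$ is smooth and positive in $\Omega$, and near $\partial\Omega$ the factor $a$ is smooth and positive up to the boundary. Here
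$$
\mathcal C:=c_{d,\gamma}\int_{\partial\Omega}a_0^{n/\gamma}dS,\qquad c_{d,\gamma}:=\omega_n\Bigl(\frac{\Gamma(\gamma+1)^{1/\gamma}}{4\pi}\Bigr)^n,\qquad a_0:=a_{|\partial\Omega},
$$
and $\omega_n$ is the volume of the unit ball of $\R^n$. Their proof is pseudo-differential. The purpose of this article is to find out how much regularity \eqref{W} requires.

First, Section \ref{s2} contains two auxiliary results on Laplace--Beltrami operators.

In Section \ref{s3} we prove \eqref{W} with $\kappa=\min\{2\alpha,\beta\}$ for $\partial\Omega\in C^{1,\alpha}$ and $a\in C^{0,\beta}$, $(\alpha,\beta)\ne(1/2,1)$ (Theorem \ref{t1}), and show that this exponent cannot be increased (Theorem \ref{t2}). Thus $C^{1,1/2}$ is the threshold for the sharp remainder.

Further, in Section \ref{s4} we drop both the smoothness of $\partial\Omega$ and the positivity of $a$, and obtain the main asymptotic term (Theorem \ref{t3}). For a large class of domains our geometric hypothesis is also necessary (Proposition \ref{conv}).

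Finally, in Section \ref{s5} we treat the perturbed Krein Laplacian. For $d=2,3$, Theorem \ref{t4} improves the remainder of \cite{BR} even for smooth data.

\section{Weyl's law on closed manifolds of low regularity}\label{s2}
\subsection{Notations}
We write $S$ for the $n$-dimensional Hausdorff measure, $C,c$ for positive constants, and $A\asymp B$ if $cA\le B\le CA$. Set
$$
\tau(k):=\int_0^\infty t^\gamma\,2ke^{-2kt}dt=\Gamma(\gamma+1)(2k)^{-\gamma}.
$$
From Section \ref{s3} on, $\lambda$ and $h$ are related by $\lambda=\tau(1/h)$. Then $\lambda\asymp h^\gamma$ and $c_{d,\gamma}\lambda^{-n/\gamma}=\omega_n(2\pi h)^{-n}$.

All our operators are real, so we work with real functions. By the mini-max principle, $n_+(\lambda;T_V)$ is the positive index, i.e. the maximal dimension of a positive subspace, of the form
$$
q[u]:=\int_\Omega(V-\lambda)u^2dx,\qquad u\in\cH(\Omega).
$$
We often use the interior estimate for harmonic functions
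\begin{equation}\label{int}
u(x)^2+r(x)^2|\nabla u(x)|^2\le Cr(x)^{-d}\int_{B(x,r(x)/2)}u^2 .
\end{equation}
In particular, it shows that $T_V$ is compact for every bounded $\Omega$.

Let $M$ be a smooth closed $n$-dimensional manifold, not necessarily connected. For a continuous metric $g$ on $M$, define $-\Delta_g$ by its quadratic form, and let $\cN(k;g)$ be the number of eigenvalues of $(1-\Delta_g)^{1/2}$ not exceeding $k$.

\subsection{H\"older metrics}
\begin{pr}\label{p1}
Let $\kappa\in(0,1]$. Uniformly for $g$ and $g^{-1}$ bounded in $C^{0,\kappa}$,
\begin{equation}\label{LB}
\cN(k;g)=\omega_n(2\pi)^{-n}\vol(g)\,k^n+O(k^{n-\kappa}),\qquad k\ge1.
\end{equation}
\end{pr}
\begin{proof}
Let $h>0$ be small and $\delta:=h^\kappa$. Mollification at scale $h$ gives a smooth metric $g_h$ with $|g_h-g|\le C\delta$ and $h^j|\partial^jg_h|\le C_j\delta$, $j\ge1$. Let $E_i$ and $\varphi_i$ be the eigenvalues and orthonormal eigenfunctions of $L:=-h^2\Delta_{g_h}$. There are $O(h^{-n})$ eigenvalues in $[0,20]$.

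Fix a smooth embedding $(x_j)$ of $M$ in a Euclidean space, and let $X_j$ be the gradient of $x_j$ for the induced metric. Then $\sum_j(X_j\varphi)dx_j=d\varphi$ and $\sum_jX_jx_j=n$. The operators
$$
D_j:=h\bigl(X_j+\tfrac12\dv_{g_h}X_j\bigr),\qquad B_j:=h^{-1}[L,x_j]=-h\bigl(2\la dx_j,d\,\cdot\,\ra_{g_h}+\Delta_{g_h}x_j\bigr)
$$
are skew-symmetric. Put $m_{il}=m_{li}:=\sum_j\la D_j\varphi_i,\varphi_l\ra\la B_j\varphi_i,\varphi_l\ra$. For $E_i\le20$, Parseval's identity gives
\begin{equation}\label{mom}
\sum_lm_{il}=-2E_i+O(\delta),\qquad\sum_l(E_i-E_l)^2|m_{il}|\le C\delta^2.
\end{equation}
Indeed, the first sum equals $\sum_j\la D_j\varphi_i,B_j\varphi_i\ra$, and the second is at most $\sum_j\|[L,D_j]\varphi_i\|\,\|[L,B_j]\varphi_i\|$. These commutators are second order operators in $h\partial$ with coefficients $O(\delta)$, while $h\partial\varphi_i$ and $h^2\partial^2\varphi_i$ are bounded in $L^2$ by the elliptic estimate for equicontinuous leading coefficients.

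Let $f$ be smooth and vanish on $[20,\infty)$. Since $\sum_j[D_j,x_j]=hn$, we have $hn=2\sum_{j,l}\la D_j\varphi_l,\varphi_i\ra\la x_j\varphi_l,\varphi_i\ra$. Multiplying by $f(E_i)$, summing, and symmetrizing, we get
$$
n\sum_if(E_i)=\sum_{i,l}\frac{f(E_i)-f(E_l)}{E_i-E_l}\,m_{il};
$$
note that $m_{il}=0$ if $E_i=E_l$. Suppose that $\varpi\ge0$ is supported in $[0,20]$, and
\begin{equation}\label{trap}
\Bigl|\frac{f(E)-f(E')}{E-E'}-\frac{f'(E)+f'(E')}2\Bigr|\le(E-E')^2\bigl(\varpi(E)+\varpi(E')\bigr)
\end{equation}
for $E,E'\ge0$. Then \eqref{mom} yields
\begin{equation}\label{sum}
\Bigl|\sum_i\bigl(nf(E_i)+2E_if'(E_i)\bigr)\Bigr|\le C\delta\sum_i|f'(E_i)|+C\delta^2\sum_i\varpi(E_i).
\end{equation}

We first bound the number of eigenvalues in short intervals. Let $\eta:=C_0\delta$, with $C_0\ge1$ to be chosen. For $s\in[1,10]$ put $f_s(E):=\Theta((E/s-1)/\eta)$, where $\Theta$ is smooth, non-increasing, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[2,\infty)$, and $\Theta'<0$ on $[-1,1]$. Call $\{|E-s|\le2s\eta\}$ the window of $s$. Then $f_s$ satisfies \eqref{trap} with $\varpi=C(\eta+|E-s|)^{-3}$ on $[0,20]$. Indeed, if $E$ or $E'$ lies in the window, we use $|f_s'''|\le C\eta^{-3}$. If the window separates them, the left-hand side equals $|E-E'|^{-1}$. Otherwise it vanishes. Hence $\nu(s):=\#\{i:|E_i-s|\le\eta\}$ obeys
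$$
\nu(s)\le C\eta h^{-n}+C\eta\delta^2\sum_{E_i\le20}(\eta+|E_i-s|)^{-3}.
$$
Set $\ell(s):=\dist(s,\{1,10\})$ and $\nu_*:=\sup_{[1,10]}\ell\nu$. If $\ell(s)\ge\eta$, the terms with $|E_i-s|\le\ell/2$ contribute at most $C\eta^{-3}\nu_*/\ell$ to the last sum, and the others at most $C\ell^{-3}h^{-n}$. If $\ell(s)<\eta$, then trivially $\ell\nu\le C\eta h^{-n}$. Thus $\nu_*\le C\eta h^{-n}+CC_0^{-2}\nu_*$. Fixing $C_0$ large, we obtain
\begin{equation}\label{weg}
\nu(s)\le C\delta h^{-n},\qquad s\in[3/2,9].
\end{equation}

Next, let $2\le s_1<s_2\le8$ and $f:=\int_{s_1}^{s_2}f_s\,s^{-n/2-1}ds$. Then
$$
nf+2Ef'=2\bigl(s_1^{-n/2}f_{s_1}-s_2^{-n/2}f_{s_2}\bigr),\qquad f'(E)=E^{-n/2-1}\int_{E/s_2}^{E/s_1}f_1'(z)z^{n/2}dz.
$$
So $|f'|\le C$ and $|f'''|\le C\eta^{-2}$, while $|f'''|\le C$ outside the windows of $s_1,s_2$. The same three cases give \eqref{trap} with $\varpi=C\sum_{j=1,2}(\eta+|E-s_j|)^{-2}$ on $[0,20]$. By \eqref{weg}, the right-hand side of \eqref{sum} is now $O(\delta h^{-n})$. With the same error we may replace $f_{s_j}$ by $\one_{[0,s_j]}$, and the $E_i$ by the eigenvalues of $h^2(1-\Delta_g)$, which differ from them by $O(\delta)$ in this range.

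Therefore $k^{-n}\cN(k;g)$ oscillates by $O(k^{-\kappa})$ on $[k,2k]$, so it converges at the rate $k^{-\kappa}$. The limit is identified by the classical Weyl law for smooth approximations of $g$, and the mini-max principle.
\end{proof}

{\em Remark}: Sharp remainders for non-smooth coefficients go back to Zielinski, Ivrii, and Bronstein--Ivrii; see \cite{Mi} and its references. Proposition \ref{p1} is only a tool here, and we proved it because we need the Lipschitz case and uniform constants. Commutator sum rules, and the comparison of divided differences with the trapezoidal rule, come from the theory of universal eigenvalue inequalities \cite{HS,LP}.

\subsection{Induced metrics}
After a reparametrization, the metric of a $C^{1,\alpha}$ submanifold is more regular than $C^{0,\alpha}$. Assume that
\begin{equation}\label{ak}
\text{either}\quad0<\alpha<\tfrac12,\ \ \kappa=2\alpha,\qquad\text{or}\quad\tfrac12<\alpha<1,\ \ \kappa=1.
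\end{equation}
\begin{pr}\label{p2}
Let $F:M\to\R^d$ be a $C^{1,\alpha}$ immersion, and $0<b\in C^{0,\kappa}(M)$. Then \eqref{LB} holds for $g=b^2F^*dx^2$, uniformly if these norms of $F,b$ are bounded and $g$ is bounded below.
\end{pr}
\begin{proof}
Mollifying in charts with an even kernel, we get smooth immersions $F_t$, $0<t\le t_1$, converging to $F$ in $C^1$, with
$$
t^{-1}|\partial_tF_t|+|\partial_tDF_t|+|D^2F_t|+t|D^3F_t|\le Ct^{\alpha-1}.
$$
Write $\partial_tF_t=DF_tX_t+v_t$ with $v_t$ normal. Let $\Theta_t$ be the flow of $-X_t$ with $\Theta_{t_1}=\mathrm{id}$, and $g^t:=(F_t\circ\Theta_t)^*dx^2$. Then $\partial_tg^t=\Theta_t^*(-2v_t\cdot D^2F_t)$. So, in the norm and connection of $g^t$,
$$
|\partial_tg^t|\le Ct^{2\alpha-1},\qquad|\nabla\partial_tg^t|\le Ct^{2\alpha-2}.
$$
By the first bound the $g^t$ are uniformly equivalent, hence the $\Theta_t$ are uniformly Lipschitz. The second one bounds the $t$-derivatives of the Christoffel symbols of $g^t$, whence $|\partial g^t|\le Ct^{\kappa-1}$ in fixed charts. Comparing the values at two points $y,y'$ at the level $\max\{t,|y-y'|\}$, we see that $g^t$ is bounded in $C^{0,\kappa}$. Apply Proposition \ref{p1} to $(b\circ\Theta_t)^2g^t$, which is isometric to $b^2F_t^*dx^2$, and let $t\downarrow0$.
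\end{proof}

\section{Spectral asymptotics of $T_V$ with optimal remainder}\label{s3}
\subsection{Statement of the main results}
\begin{theorem}\label{t1}
Let $\alpha,\beta\in(0,1]$, $(\alpha,\beta)\ne(1/2,1)$. Assume that $\partial\Omega\in C^{1,\alpha}$, and that $V$ satisfies \eqref{V} with $a\in C^{0,\beta}(\overline\Omega)$ and $a_0>0$ on $\partial\Omega$. Then \eqref{W} holds with $\kappa=\min\{2\alpha,\beta\}$.
\end{theorem}

\begin{theorem}\label{t2}
Let $d\ge2$ and $\gamma>0$ be arbitrary.

{\rm(i)} If $\beta\in(0,1]$, $\Omega$ is the unit ball, and $a=1+r^\beta$, then the relative remainder in \eqref{W} is not $o(\lambda^{\beta/\gamma})$.

{\rm(ii)} For each $\alpha\in(0,1/2)$ there is a domain with $\partial\Omega\in C^{1,\alpha}$ such that, for $V=r^\gamma$, \eqref{W} fails for every $\kappa>2\alpha$.
\end{theorem}

{\em Remarks}: (i) For $(\alpha,\beta)=(1/2,1)$, Theorem \ref{t1} gives every $\kappa<1$. We do not know whether $\kappa=1$ is attained at this point.

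(ii) At scale $h$, a $C^{1,\alpha}$ boundary is a perturbation of size $h^\alpha$ of a hyperplane. The exponent $2\alpha$ arises because the first order effect of this perturbation cancels; see Step 4 below.

(iii) The closest work in technique known to us concerns Steklov problems. Their eigenvalues are compared with those of the boundary Laplacian in \cite{PS}. In \cite{FPS}, higher order Steklov problems on $C^{1,1}$ domains are treated by means of a regularized defining function and Hardy's inequality, which we also use in Step 2.

\subsection{Reduction to a Laplace--Beltrami operator}
We formulate the reduction so that it serves both theorems. Let $V\in L^\infty(\Omega;\R)$. Let $\rho\in C^1(\overline\Omega)\cap C^\infty(\Omega)$ satisfy $\rho\asymp r$ in $\Omega$, and $|\nabla\rho|\asymp1$ in the collar $\{0<\rho\le t_0\}$. In the collar, let $b\asymp1$ be a smooth function and $s\asymp\rho$ a Lipschitz one. Put $M:=\{\rho=t_0\}$. The flow of $Y:=\nabla\rho/|\nabla\rho|^2$ defines diffeomorphisms $\Phi_t:M\to\{\rho=t\}$, which identify the collar with $(0,t_0]\times M$. In these coordinates,
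$$
\fg:=b^2dx^2=p^{-2}dt^2+g_t,\qquad p:=|\nabla\rho|/b,
$$
and $N:=p\,\partial_t$ is the $\fg$-unit normal to the level sets. Set $k:=1/h$, $w(t):=(t+h)^\gamma$, and
$$
\psi(t):=\int_0^\infty\bigl((t+z)^\gamma-z^\gamma\bigr)e^{-2kz}dz,\qquad Z(t):=2\int_0^t\psi .
$$
Then
\begin{equation}\label{psi}
2k\psi-\psi'=t^\gamma-\lambda,\qquad0<\psi'\le Cw,\quad\psi\le Ctw,\quad Z\le Ct^2w,
\end{equation}
and $\psi'\ge c\lambda$ on $(0,h)$. Let $\mu$ be the probability measure on $(0,t_0)$ proportional to $Ze^{-2kt}dt$. Thus $d\mu\le Ck(kt)^2(1+kt)^\gamma e^{-2kt}dt$. Our effective metric, which depends on $h$, is
$$
\bar g:=\int g_t\,d\mu(t).
$$
Let $\kappa\in(0,1]$, and let $\vartheta\ge0$ be non-increasing on $[0,\infty)$, with $\vartheta(t)\le2\vartheta(2t)$. For Theorem \ref{t1} we will take $\vartheta=0$. Put
$$
\eps(t)^2:=(t+h)^\kappa+\vartheta(t),\qquad\delta:=h^\kappa+h^{-1}\int_0^h\vartheta .
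$$
Assume that $g_t\asymp g_{t_0}$, and that almost everywhere in the collar
\begin{gather}
|p-1|+t|\nabla^2\rho|+|s/t-1|+|g_t-\bar g|\le C\eps,\label{H1}\\
|Ns-1|+t|\nabla b|+t^2|\nabla^2b|+t^{-\gamma}|V-s^\gamma|\le C\eps^2.\label{H2}
\end{gather}
Since $\int\eps^2d\mu\le C\delta$, Taylor's formula at $\bar g$ gives
\begin{equation}\label{vol}
\vol(\bar g)=\int\vol(g_t)\,d\mu+O(\delta).
\end{equation}

\begin{pr}\label{red}
If $h+\vartheta(0)\le c$, then
$$
\cN(k(1-C\delta);\bar g)-C\le n_+(\lambda;T_V)\le\cN(k(1+C\delta);\bar g)+C.
$$
Here $c,C$ depend only on $d,\gamma,\kappa,t_0,M$, on bounds for $\operatorname{diam}\Omega$ and $\|V\|_\infty$, and on the constants in the hypotheses.
\end{pr}
\begin{proof}
Equip the cylinder $(0,\infty)\times M$ with the metric $dt^2+\bar g$. Let $k_j\ge1$ and $\varphi_j$ be the eigenvalues and orthonormal eigenfunctions of $A:=(1-\Delta_{\bar g})^{1/2}$. Let $\cM$ be the closed span of the orthonormal system $W_j:=\sqrt{2k_j}\,e^{-k_jt}\varphi_j$. For a weight $m(t)$ put
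$$
\|U\|_m^2:=\int_0^\infty m\bigl(\|U\|^2+t^2\|U'\|^2+t^2\|AU\|^2\bigr)dt,\qquad|u|_m^2:=\int_\Omega m(\rho)u^2dx,
$$
where $U'=\partial_tU$ and the inner norms are those of $L^2(M)$. Write $[U]:=|\nabla U|+|U|/t$. Fix a smooth cut-off $\chi(t)$, equal to $1$ for $t\le t_0/2$ and supported in $t<t_0$, and set $\Lambda u:=\chi b^{-d/2}u$. All our weights satisfy $m(t)\asymp m(t')$ for $t\asymp t'$. So, for harmonic $u$, \eqref{int} implies
\begin{equation}\label{cac}
\|\Lambda u\|_m^2\le C\int_{t<t_0}mt^2[u]^2\le C|u|_m^2.
\end{equation}
If $u=b^{d/2}U$ and $\phi=b^{d/2-2}\Psi$, then \eqref{H1}--\eqref{H2} give
\begin{equation}\label{dir}
\nabla u\cdot\nabla\phi\,dx=\bigl(\la\nabla U,\nabla\Psi\ra_\fg+O(\eps^2[U][\Psi])\bigr)dv_\fg,\qquad\fg=dt^2+\bar g+O(\eps).
\end{equation}
The error is a bilinear form in $(\nabla U,U/t)$ and $(\nabla\Psi,\Psi/t)$. Note also that $u^2dx=U^2dv_\fg$, and that $\eps\ge c$ wherever $\chi\ne1$.

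\smallskip
{\em Step 1. There is a linear map $J:\cH(\Omega)\to\cM$ such that}
\begin{equation}\label{J}
\|\Lambda u-Ju\|_m\le C_\sigma|u|_{m\eps^2},\qquad m=(t+h)^\sigma,\quad\sigma\ge0.
\end{equation}
Since $u$ is harmonic, \eqref{dir} shows that for compactly supported $\Psi\in H^1$ on the cylinder
$$
\int\bigl(\la\nabla\Lambda u,\nabla\Psi\ra+\Lambda u\,\Psi\bigr)=\int\bigl(\la f,\nabla\Psi\ra+t^{-1}f_*\Psi\bigr),
$$
where $|f|+|f_*|\le C\eps[u]\one_{\{t<t_0\}}$. Hence $U_j:=\la\Lambda u,\varphi_j\ra$ satisfies
$$
-U_j''+k_j^2U_j=-f_{0j}'+k_jf_{1j}+t^{-1}f_{2j},\qquad\sum_{i,j}\|tf_{ij}\|_{(\sigma)}^2\le C|u|_{t^\sigma\eps^2}^2 .
$$
Here $\|\cdot\|_{(\sigma)}$ is the norm of $L^2(\R_+;t^\sigma dt)$, and we used \eqref{cac} and Bessel's inequality for the systems $\varphi_j$ and $\nabla\varphi_j/k_j$. All these functions vanish for $t>t_0$, so $v_j:=U_j'+k_jU_j$ equals
$$
v_j(t)=f_{0j}(t)-\int_t^\infty e^{-k_j(z-t)}\bigl(k_jf_{0j}-k_jf_{1j}-z^{-1}f_{2j}\bigr)(z)\,dz.
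$$
Young's inequality for the first two terms of the integrand, and Hardy's for the third, give $\|tv_j\|_{(\sigma)}\le C\sum_i\|tf_{ij}\|_{(\sigma)}$.

Define $Ju:=\sum_jU_j(1/k_j)e^{1-k_jt}\varphi_j$. The coefficients of $\Lambda u-Ju$ are
$$
R_j(t)=\int_{1/k_j}^te^{-k_j(t-z)}v_j(z)\,dz.
$$
For $z$ between $1/k_j$ and $t$ the exponential is at most $e^{1-t/z}$. Minkowski's inequality in the variable $t/z$ therefore gives $\|R_j\|_{(\sigma)}\le e\,\Gamma(\frac{\sigma+1}2)\|tv_j\|_{(\sigma)}$. We also have $\|tk_jR_j\|_{(\sigma)}\le C\|tv_j\|_{(\sigma)}$. On $t<1/k_j$ this is clear, and on $t>1/k_j$ it follows from $t/z\le1+k_j(t-z)$ and Young's inequality. Finally, $R_j'=v_j-k_jR_j$. Summing over $j$, we get \eqref{J} for the weights $t^\sigma$, hence for $(t+h)^\sigma\asymp t^\sigma+h^\sigma$. The case $\sigma=0$ shows that $Ju\in\cM$.

\smallskip
{\em Step 2. There is a subspace $\cH_0\subset\cH(\Omega)$ of bounded codimension such that $J\cH_0$ has bounded codimension in $\cM$, and}
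\begin{equation}\label{inj}
|u|_{w\eps^2}\le C\|Ju\|_{w\eps^2},\qquad u\in\cH_0.
\end{equation}
By \eqref{J} with $\sigma=\gamma+\kappa$ and $\sigma=\gamma$,
$$
\|\Lambda u-Ju\|_{w\eps^2}^2\le C\int_\Omega\bigl((\rho+h)^\kappa+\vartheta(0)\bigr)w\eps^2u^2dx.
$$
So $|u|^2_{w\eps^2}\le C\|Ju\|^2_{w\eps^2}+C\int_{\rho>\eta}u^2$ for a small fixed $\eta$. Cover $\{\rho>\eta\}$ by the cubes of a fine fixed grid, and let $\cH_0$ consist of the functions with zero mean on each cube. By Poincar\'e's inequality and \eqref{int}, the last term can then be absorbed. This proves \eqref{inj}.

For $W=\sum c_jW_j\in\cM$ put $\Lambda'W:=\chi b^{d/2}W\in L^2(\Omega)$. Since $W''=A^2W$, \eqref{dir} gives, for $\phi\in C_0^\infty(\Omega)$,
$$
\Bigl|\int_\Omega\Lambda'W\,\Delta\phi\,dx\Bigr|\le C\int_{t<t_0}\eps[W][\phi]\le C\|W\|_{\eps^2}\|\Delta\phi\|_{L^2}.
$$
Here we used Hardy's inequalities along the flow lines to bound the $L^2$-norm of $[\phi]/t$ by $C\|\nabla^2\phi\|_{L^2}=C\|\Delta\phi\|_{L^2}$. As $\Delta C_0^\infty(\Omega)$ is dense in $\cH(\Omega)^\perp$, we get $\|(I-P)\Lambda'W\|_{L^2}\le C\|W\|_{\eps^2}$. Now
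$$
JP\Lambda'W-W=(J-\Lambda)P\Lambda'W-\Lambda(I-P)\Lambda'W-(1-\chi^2)W,
$$
and \eqref{J} with $\sigma=0$ implies
$$
\|JP\Lambda'W-W\|_{L^2}^2\le C\|W\|_{\eps^2}^2\le C\sum_j\bigl(k_j^{-\kappa}+h^\kappa+\vartheta(0)\bigr)c_j^2.
$$
Thus $JP\Lambda'$ differs from an invertible operator on $\cM$ by an operator of bounded rank. This proves the claim about $J\cH_0$.

\smallskip
{\em Step 3. Passage to a stationary form.} Introduce
\begin{align*}
\cQ[U]&:=\int\bigl((s^\gamma-\lambda)U^2-\la\nabla U,\nabla(ZpU)\ra_\fg\bigr)dv_\fg,\\
\cQ_0[U]&:=\int_0^\infty\bigl((t^\gamma-\lambda)\|U\|^2-\la U',(ZU)'\ra-Z\|AU\|^2\bigr)dt,
\end{align*}
the first form being defined for $U$ supported in $t<t_0$. By \eqref{psi}--\eqref{H2}, the associated symmetric bilinear forms satisfy
\begin{equation}\label{bil}
|\cQ_0(U,R)|\le C\|U\|_w\|R\|_w,\qquad|(\cQ-\cQ_0)(U,R)|\le C\|U\|_{w\eps^2}\|R\|_w.
\end{equation}
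We may test $\Delta u=0$ against $\chi^2b^{-2}Zpu$, because $Z=O(t^2)$ and $u,t\nabla u\in L^2$. With \eqref{dir}, \eqref{cac} and \eqref{H2}, this gives
\begin{equation}\label{qQ}
q[u]=\cQ[\Lambda u]+O(|u|^2_{w\eps^2}).
\end{equation}

Let $u\in\cH_0$ and $W:=Ju=\sum c_jW_j$. Call $j$ central if $1/2\le hk_j\le2$, and set
$$
D:=\sum_j|\tau(k_j)-\lambda|c_j^2,\qquad X:=\|W\|_{w\eps^2},\qquad G:=\sum_{j\ \mathrm{central}}c_j\sqrt{2k_j}\,\varphi_j.
$$
The quantity $|\tau(k_j)-\lambda|$ is comparable to $\lambda|hk_j-1|$ for central $j$, and to $\tau(k_j)+\lambda$ otherwise. Moreover, $\|W_j\|^2_{w\eps^2}\asymp\lambda\delta$ for central $j$. Termwise integration therefore gives
\begin{equation}\label{G}
\|W-e^{-kt}G\|_w^2\le CD,\qquad\|e^{-kt}G\|_{w\eps^2}^2\asymp\lambda\delta h\|G\|^2\le CX^2.
\end{equation}
An integration by parts in $t$, based on \eqref{psi}, shows that
\begin{equation}\label{stat}
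\cQ_0(e^{-kt}G,R)=\int_0^\infty Ze^{-kt}\la(k^2-A^2)G,R\ra\,dt=O(\sqrt D\,\|R\|_w).
\end{equation}
Take $R=\Lambda u-W$, so that $\|R\|_w\le CX$ by \eqref{J} and \eqref{inj}. Put $U_*:=\chi e^{-kt}G$. Then \eqref{bil}, \eqref{G} and \eqref{stat} imply
\begin{equation}\label{two}
\begin{aligned}
\cQ_0[\Lambda u]&=\cQ_0[W]+O(X\sqrt D+X^2),\\
(\cQ-\cQ_0)[\Lambda u]&=(\cQ-\cQ_0)[U_*]+O(X\sqrt D+X^2).
\end{aligned}
\end{equation}

\smallskip
{\em Step 4. The cancellation: $(\cQ-\cQ_0)[U_*]=O(X^2)$.} Call an integrand negligible if it is $O\bigl((1+kt)^2w\eps^2e^{-2kt}(G^2+h^2|dG|^2)\bigr)$. Its integral is then $O(\lambda\delta h\|G\|^2)=O(X^2)$. The cut-off produces only negligible terms, so we compute with $U=e^{-kt}G$.

All operations refer to $\fg$. Let $\nabla'$ be the part of the gradient tangent to the level sets, and $H:=\dv N$. We have $NU=-kpU$, $\nabla_NN=p^{-1}\nabla'p$, and $|\nabla N|+|\nabla p|\le C\eps/t$. Writing $\psi$ for $\psi(t)$, we find that the integrand of $\cQ[U]$ is
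$$
-Zp|\nabla'U|^2-\tfrac12Z\la\nabla'p,\nabla U^2\ra+\bigl(2k\psi(s)-\psi'(s)-k^2Zp^3+2k\psi p^3+kZp\,Np\bigr)U^2.
$$
Add to it $\dv(fU^2N)=(Nf+(H-2kp)f)U^2$ with $f:=\psi(s)-kZp$. There is no boundary term, since $f=O(t)$. The coefficient of $U^2$ becomes $k^2Zp+H(\psi-kZ)p$ plus
\begin{multline*}
\psi'(s)(Ns-1)+2k(p-1)\bigl(\psi p^2-\psi(s)\bigr)+kZ(p-1)Np\\
+H\bigl(\psi(s)-\psi p\bigr)-k^2Zp(p-1)^2.
\end{multline*}
By \eqref{psi}--\eqref{H2}, these five terms make a negligible contribution. Next, the vector field $\Xi:=HN-\nabla_NN$ satisfies
\begin{equation}\label{Xi}
\dv\Xi=H^2-\operatorname{tr}\bigl((\nabla N)^2\bigr)-\operatorname{Ric}(N,N).
\end{equation}
This is $O(\eps^2/t^2)$, because the curvature of $\fg$ is $O(|\nabla^2b|+|\nabla b|^2)$. On the other hand,
$$
\tfrac12\la\Xi,\nabla(ZU^2)\ra=H(\psi-kZ)pU^2-\tfrac12p^{-1}Z\la\nabla'p,\nabla U^2\ra .
$$
So the two remaining terms containing $H$ and $\nabla'p$ add up to $\frac12\dv(ZU^2\Xi)$, modulo negligible ones. As $p\,dv_\fg=dt\,dv_{g_t}$, we conclude that
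$$
\cQ[U_*]=\int_0^{t_0}Ze^{-2kt}\int_M\bigl(k^2G^2-|dG|_{g_t}^2\bigr)dv_{g_t}\,dt+O(X^2).
$$
By the identity in \eqref{stat}, the same formula with $\bar g$ in place of $g_t$ holds for $\cQ_0[U_*]$. Expand the inner integrand in powers of $g_t-\bar g$. The linear term integrates to zero by the definition of $\bar g$, and the rest is negligible.

\smallskip
{\em Step 5. Counting.} We have $\cQ_0[W]=\sum(\tau(k_j)-\lambda)c_j^2$. By \eqref{qQ}, \eqref{two} and Step 4, for $u\in\cH_0$ the value $q[u]$ lies between the two diagonal forms
$$
\sum_j\Bigl(\tau(k_j)-\lambda\pm\bigl(\tfrac12|\tau(k_j)-\lambda|+C\|W_j\|_{w\eps^2}^2\bigr)\Bigr)c_j^2.
$$
Here $\|W_j\|^2_{w\eps^2}$ is $O(\lambda\delta)$ for central $j$, and at most $C(k_j^{-\kappa}+h^\kappa+\vartheta(0))|\tau(k_j)-\lambda|$ otherwise. Hence the $j$th coefficient has the sign of $k-k_j$, unless $k_j\le C$ or $|hk_j-1|\le C\delta$. By Step 2, $J$ is a bijection between subspaces of bounded codimension in $\cH(\Omega)$ and $\cM$. Comparison of the positive indices completes the proof.
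\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Decreasing $\alpha$ and $\beta$, we may assume \eqref{ak} and $\beta=\kappa$. Let $\nu$ be the inner unit normal. Apply Whitney's extension operators \cite[Chapter VI, \S2]{St} to the function $a_0^{1/\gamma}$, and to the $C^{1,\alpha}$ jet $(0,a_0^{1/\gamma}\nu)$ on $\partial\Omega$. We get $b\in C^{0,\kappa}$ and $\rho\in C^{1,\alpha}$, smooth in $\Omega$, with $b=a_0^{1/\gamma}$, $\rho=0$, $\nabla\rho=b\nu$ on $\partial\Omega$, and
$$
|\nabla^jb|\le Cr^{\kappa-j},\qquad|\nabla^{j+1}\rho|\le Cr^{\alpha-j},\qquad j=1,2.
$$
Modify $\rho$ away from $\partial\Omega$ so that it is positive in $\Omega$. Take $t_0$ small, $s:=br$, $\vartheta:=0$, and extend $\nu$ as $\nabla\rho/|\nabla\rho|$.

Since $|\nabla^jY|\le Ct^{\alpha-j}$, $j=1,2$, Gronwall's lemma gives $|D\Phi_t\xi|\asymp|\xi|$ and $|\partial_tD\Phi_t|+|D^2\Phi_t|\le Ct^{\alpha-1}$. So the $\Phi_t$ are bounded in $C^{1,\alpha}$, and converge in $C^1$, at the rate $t^\alpha$, to a map $\Phi_0$. Also $p-1$ and $s/t-1$ are $O(t^\alpha)$, and \eqref{H1} follows. For almost every $x$ we have $\nabla r(x)=\nu(y)$, where $y$ is the nearest boundary point. Hence
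$$
\nu(x)\cdot\nabla r(x)=1-\tfrac12|\nu(x)-\nu(y)|^2=1+O(t^{2\alpha}),
$$
and $Ns=1+O(t^\kappa)$. The rest of \eqref{H2} is immediate. Thus Proposition \ref{red} applies, with $\delta=h^\kappa$.

Put $F:=\int\Phi_t\,d\mu$. These maps are bounded in $C^{1,\alpha}$ uniformly in $h$, and
\begin{equation}\label{var}
\int|D\Phi_t\xi|^2d\mu=|DF\xi|^2+\int|(D\Phi_t-DF)\xi|^2d\mu .
\end{equation}
Therefore $\bar g=(b\circ\Phi_0)^2F^*dx^2+O(h^\kappa)$. Propositions \ref{p2} and \ref{red}, and the mini-max principle, yield
$$
n_+(\lambda;T_V)=\omega_n(2\pi h)^{-n}\bigl(\vol(\bar g)+O(h^\kappa)\bigr).
$$

It remains to compute the volume. Let $\Xi_0:=\nu\dv\nu-(\nu\cdot\nabla)\nu$. The Euclidean version of \eqref{Xi} gives $\dv(b^{n-1}\Xi_0)=O(t^{2\alpha-2})$. Integrating over $\{t<\rho<t_0\}$, we get $\int_{\rho=t}b^{n-1}\dv\nu\,dS=O(t^{\kappa-1})$. Consequently,
$$
\frac d{dt}\vol(g_t)=\int_{\rho=t}\frac{b^n\dv\nu+\nu\cdot\nabla b^n}{bp}\,dS=O(t^{\kappa-1}),
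$$
so that $\vol(g_t)=\int_{\partial\Omega}a_0^{n/\gamma}dS+O(t^\kappa)$. Together with \eqref{vol}, this proves \eqref{W}.\qed

\subsection{Proof of Theorem \ref{t2}}
(i) On homogeneous harmonic polynomials of degree $j$, $T_V$ acts as the scalar
$$
(2j+d)\int_0^1(1-z)^\gamma\bigl(1+(1-z)^\beta\bigr)z^{2j+d-1}dz=\tau(j)\bigl(1+cj^{-\beta}+O(j^{-1})\bigr),
$$
with $c>0$. The harmonic polynomials of degree at most $j$ form a space of dimension $\frac2{n!}j^n+O(j^{n-1})$; see \cite[Section 4]{BR}. For $\beta<1$ the relative remainder is therefore $\asymp h^\beta$. For $\beta=1$ it suffices to note that the multiplicities are $\asymp j^{n-1}$.

(ii) Define the relative deficit
$$
\mathcal D(\Omega,h):=1-\frac{(2\pi h)^n\,n_+(\lambda;T_{r^\gamma})}{\omega_nS(\partial\Omega)} .
$$
It is invariant under simultaneous dilations of $\Omega$ and $h$. Let $\Omega_0$ be smooth and strictly star-shaped. We will add to its boundary a ripple which increases the area but, at a suitable $h$, does not increase the counting function accordingly.

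Let $r_0$ be a smooth defining function of $\Omega_0$, positive inside and equal to the signed distance near $\partial\Omega_0$. Let $y_1(x)$ be the first coordinate of the point of $\partial\Omega_0$ nearest to $x$. Fix a small $c_0>0$, and $\zeta\in C_0^\infty(-1,1)$ equal to $1$ near $0$. For $\ell\downarrow0$ set
$$
f:=c_0\ell^{1+\alpha}\sin(y_1/\ell),\qquad\rho:=r_0-\zeta(r_0/\ell)f,\qquad\Omega:=\{\rho>0\}.
$$
Then $\partial\Omega$ is the normal graph of $f$. It is $O(c_0)$-close to $\partial\Omega_0$ in $C^{1,\alpha}$, and
\begin{equation}\label{area}
S(\partial\Omega)-S(\partial\Omega_0)=\tfrac12\int_{\partial\Omega_0}|\nabla f|^2dS+o(\ell^{2\alpha})\ge c\ell^{2\alpha}.
\end{equation}
Fix $\eta>0$ with $\alpha':=\alpha+3\eta<1/2$. We apply Proposition \ref{red} with
$$
h=\ell^{1-\eta},\quad\kappa=1,\quad b=1,\quad s=r_0-f,\quad\vartheta(t)=\ell^{2\alpha+1}\bigl((t+\ell)^{-1}+h^{-1}\bigr),
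$$
taking $V=s^\gamma$ in a fixed collar and $V=r^\gamma$ elsewhere. Note that $V\ge r^\gamma$ and $\delta=o(\ell^{2\alpha})$.

Let us check the hypotheses. We have $|s/t-1|\le C\ell^{1+\alpha}/(t+\ell)$. For $t\ge\ell$ we have $\rho=r_0$ and $p=Ns=1$, and $\Phi_t$ coincides with the normal flow $\Phi_t^0$ of $\Omega_0$. For $t<\ell$, the derivatives of order $j$ of $\rho-r_0$ are $O(\ell^{1+\alpha-j})$, and by Gronwall's lemma so are those of $\Phi_t-\Phi_t^0$, $j\le2$. There $Ns=1+O(\ell^{2\alpha})$, since $N=\nabla r_0+O(\ell^\alpha)$ is a unit vector and $\nabla f\perp\nabla r_0$. Finally, $\mu((0,\ell))\le C\ell^{3\eta}$. These bounds give \eqref{H1}--\eqref{H2} uniformly in $\ell$.

They also show that $F=\int\Phi_td\mu$ is bounded in $C^{1,\alpha'}$ and, by \eqref{var}, that $\bar g=F^*dx^2+o(\ell^{2\alpha})$. The level sets with $t<\ell$ are normal graphs of slope $O(\ell^\alpha)$. So $\vol(g_t)=S(\partial\Omega_0)+O(t+\ell^{2\alpha}\one_{\{t<\ell\}})$, and $\vol(\bar g)=S(\partial\Omega_0)+o(\ell^{2\alpha})$ by \eqref{vol}. As $h^{2\alpha'}=o(\ell^{2\alpha})$, Propositions \ref{p2} and \ref{red} yield
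$$
n_+(\lambda;T_{r^\gamma})\le n_+(\lambda;T_V)=\omega_n(2\pi h)^{-n}\bigl(S(\partial\Omega_0)+o(\ell^{2\alpha})\bigr).
$$
By \eqref{area}, $\mathcal D(\Omega,h)\ge ch^{2\alpha/(1-\eta)}$.

Now dilate $\Omega$ slightly so that it contains $\Omega_0$. For any $\kappa_1>2\alpha$ we have thus found a smooth $\Omega_1\supset\Omega_0$, arbitrarily close to $\Omega_0$ in $C^{1,\alpha}$, and an arbitrarily small $h_1$, with
$$
\mathcal D(\Omega_1,h_1)>h_1^{\kappa_1}.
$$
Increasing $h_1$ a little, we may assume that $\lambda_1=\tau(1/h_1)$ is not an eigenvalue. The inequality then persists for every $\Omega\supset\Omega_1$ sufficiently close to $\Omega_1$ in $C^1$. Indeed, if the distance functions satisfy $r^\gamma\le r_1^\gamma+\epsilon$ with $\epsilon<\lambda_1$, then
$$
\int_\Omega(r^\gamma-\lambda_1)u^2\le\int_{\Omega_1}(r_1^\gamma-\lambda_1+\epsilon)u^2,
$$
so for small $\epsilon$ the counting function at $\lambda_1$ does not increase. Iterate the construction with $\kappa_j\downarrow2\alpha$, $h_j\downarrow0$, and rapidly decreasing $C^{1,\alpha}$-increments of the radial functions. The union $\Omega$ of the $\Omega_j$ has $C^{1,\alpha}$ boundary, and $\mathcal D(\Omega,h_j)>h_j^{\kappa_j}$ for all $j$.\qed

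\section{Spectral asymptotics of $T_V$ for domains with rectifiable boundary}\label{s4}
\subsection{Statement of the result}
Put $\Omega(t):=\{0<r<t\}$. If $|\Omega(t)|=O(t)$, then $\min\{r/t,1\}$ is bounded in $W^{1,1}(\R^d)$, so $\Omega$ has finite perimeter. In this case the number of sides
$$
\theta(y):=2\lim_{t\downarrow0}|\Omega\cap B(y,t)|/|B(y,t)|
$$
exists and belongs to $\{0,1,2\}$ for $S$-almost every $y$ \cite[Theorem 3.61]{AFP}. Let $\Sigma\subset\partial\Omega$ be a Borel set with $S(\Sigma)<\infty$, covered up to a null set by countably many $C^1$ hypersurfaces. Our hypothesis is
\begin{equation}\label{M}
|\Omega(t)|=O(t),\qquad\lim_{t\downarrow0}t^{-1}|\Omega(t)|=\int_\Sigma\theta\,dS.
\end{equation}

\begin{theorem}\label{t3}
Assume \eqref{V} and \eqref{M}. Let $a_0\in L^\infty(\Sigma)$, and suppose that $\int_{\Omega\cap B(y,t)}|a-a_0(y)|\,dx=o(t^d)$ for almost every $y\in\Sigma$. Then
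\begin{equation}\label{W0}
\lim_{\lambda\downarrow0}\lambda^{n/\gamma}n_\pm(\lambda;T_V)=c_{d,\gamma}\int_\Sigma(a_0)_\pm^{n/\gamma}\,\theta\,dS.
\end{equation}
Condition \eqref{M} holds with $\Sigma=\partial\Omega$ whenever $\partial\Omega$ is a Lipschitz image of a compact subset of $\R^n$.
\end{theorem}

{\em Remarks}: (i) The theorem covers all Lipschitz domains, for which $\theta=1$ almost everywhere. It also covers all plane domains whose boundary has finite length and finitely many components, since a continuum of finite length is a Lipschitz image of a segment. Cusps are allowed, and slits count twice.

(ii) For the holomorphic Bergman space of the disc, the main term for continuous sign-changing $a_0$ was found by Pushnitski \cite{Pu}. Rozenblum \cite{R2} studied Toeplitz type operators generated by measures on the boundary of a smooth domain. For the Steklov problem on Lipschitz domains, Weyl's law is due to \cite{KLP} and \cite{R1}. We use a different approach, based on blow-up and convergence of subspaces in the sense of Mosco.

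\subsection{Proof of Theorem \ref{t3}}
By the theorems of De Giorgi and Federer \cite[Theorems 3.59, 3.61]{AFP}, almost every $y\in\Sigma$ has the following two properties. First, it is a density point of $\Sigma\cap\Gamma$ in some $C^1$ hypersurface $\Gamma$, whose tangent space at $y$ we denote by $T_y$. Second, $O_h:=h^{-1}(\Omega-y)$ converges locally in measure to a union $O_y$ of $\theta(y)$ open half-spaces bounded by $T_y$. Put
$$
r_h(z):=h^{-1}r(y+hz),\qquad r_y(z):=\dist(z,\R^d\setminus O_y).
$$
The two properties imply $\limsup_{h\downarrow0}r_h\le r_y$.

For $R>0$ let $C_y$ be the cylinder of those $z$ whose components along and across $T_y$ both have length at most $R$. Define the measure $d\pi:=(\omega_nR^n)^{-1}\one_{C_y}(z)\,dz\,dS(y)$ on $\Sigma\times\R^d$.

\begin{lemma}\label{l1}
If the functions $\phi_h\ge0$ are uniformly bounded, then
$$
\int\phi_h(y+hz)\,d\pi\le(1+o(1))h^{-1}\int_{\R^d}\phi_h\,dx+o(1).
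$$
\end{lemma}
\begin{proof}
Removing a set of arbitrarily small measure, we may assume that $\Sigma$ is a finite disjoint union of compact subsets of $C^1$ hypersurfaces. For small $h$, the set $\{y\in\Sigma:x\in y+hC_y\}$ lies in one of them, and projects into a disc of radius $Rh(1+o(1))$ in the tangent plane at any of its points. So its measure is at most $(1+o(1))\omega_n(Rh)^n$, uniformly in $x$. Now apply Fubini's theorem.
\end{proof}

Taking $\phi_h=\one_{\Omega(h)}$, we get $\liminf t^{-1}|\Omega(t)|\ge\int_\Sigma\theta\,dS$. The same bound, with $2-\theta$, holds for the part of the $t$-neighbourhood of $\partial\Omega$ outside $\Omega$. If $\partial\Omega$ is a Lipschitz image of a compact subset of $\R^n$, the whole neighbourhood has volume $(2S(\partial\Omega)+o(1))t$ by \cite[3.2.39]{Fe}. This proves the last assertion of the theorem.

Assume now \eqref{M}, and let $0<c<R$. By Lemma \ref{l1}, $\pi\{0<r_h<c\}\le c\int_\Sigma\theta\,dS+o(1)$. Up to measure $o(1)$, this set contains $\{0<r_y<c\}$, whose measure is exactly $c\int_\Sigma\theta\,dS$. Hence $\pi\{r_h<c\le r_y\}\to0$, and so $r_h\to r_y$ in measure. The $r_h$ are $1$-Lipschitz. Thus every sequence $h\downarrow0$ has a subsequence along which, for almost every $y$,
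\begin{equation}\label{rh}
r_h\to r_y\quad\text{locally uniformly.}
\end{equation}
It suffices to prove \eqref{W0} along such a subsequence.

Let $\phi_h\ge0$ be uniformly bounded. Suppose that $\phi_h(y+h\,\cdot)\to\phi(y,r_y(\cdot))$ locally in measure on $O_y$, for almost every $y$. Lemma \ref{l1} gives
\begin{equation}\label{fat}
\liminf h^{-1}\int\phi_h\,dx\ge\int_\Sigma\theta\int_0^\infty\phi(y,t)\,dt\,dS.
\end{equation}
If moreover $\phi_h$ vanishes outside $\Omega(Rh)$, we can also apply this to $C\one_{\Omega(Rh)}-\phi_h$. By \eqref{M}, the limit in \eqref{fat} then exists, and equality holds.

Put $w_h:=1+r_h^\gamma/\tau(1)$ and $w_y:=1+r_y^\gamma/\tau(1)$. Let $X_h\subset L^2(\R^d)$ be the closed subspace of functions which vanish off $O_h$ and have the form $w_h^{1/2}u$, with $u$ harmonic in $O_h$. Define $X_y$ likewise, and let $\Pi_h,\Pi_y$ be the orthogonal projections onto these subspaces.

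\begin{lemma}\label{l2}
If \eqref{rh} holds at $y$, then $\Pi_h\to\Pi_y$ strongly.
\end{lemma}
\begin{proof}
Each compact subset of $O_y$ eventually lies in $O_h$. Hence weak limits of elements of $X_h$ belong to $X_y$, and $\|\Pi_hf\|^2=\la\Pi_hf,f\ra\to0$ for $f\perp X_y$. It remains to approximate a dense subset of $X_y$ by elements of $X_h$.

Let $T_y=\{z_d=0\}$. After the Fourier transform along $T_y$, the harmonic functions in question have the form $e^{-|z_d||\xi|}f_\pm(\xi)$ for $\pm z_d>0$. The squared norm on each half-space is
\begin{equation}\label{half}
\int|f_\pm|^2\varpi\,d\xi,\qquad\varpi(\xi):=\frac{1+|\xi|^{-\gamma}}{2|\xi|}.
\end{equation}
Let $\sigma$ be the surface measure on $T_y$, and fix a large integer $L$. Consider the Newtonian potentials $u$ of the distributions $\phi_0\sigma+\partial_d(\phi_1\sigma)$, where $\phi_i\in\Delta^LC_0^\infty(T_y)$. For them $2f_\pm=|\xi|^{-1}\hat\phi_0\mp\hat\phi_1$. Fourier transforms of test functions are dense in $L^2$ of any tempered measure, so the functions $w_y^{1/2}u\one_{O_y}$ are dense in $X_y$.

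Extend the $\phi_i$ to test functions on $\R^d$, and replace $\sigma$ by the surface measure $\sigma_h$ on $h^{-1}(\Sigma\cap\Gamma-y)\subset\partial O_h$. The measures $\phi_i\sigma_h$ converge weakly to $\phi_i\sigma$, and are bounded in $H^{-3/4}$ by the trace theorem. So they converge in $H^{-1}$, and the potentials converge to $u$ in $L^2_{\rm loc}$.

A harmonic polynomial with zero Cauchy data on $T_y$ vanishes. Hence finitely many pairs of test functions suffice to produce all linear functionals on the harmonic polynomials of degree less than $2L$, and this remains true with $\sigma_h$ for small $h$. Correcting $(\phi_0,\phi_1)$ by a combination of these pairs with coefficients $o(1)$, we make $\phi_0\sigma_h+\partial_d(\phi_1\sigma_h)$ annihilate such polynomials. Its potential $u_h$ is harmonic in $O_h$ and, by Taylor expansion of the kernel, is uniformly $O(|z|^{2-d-2L})$ at infinity. As $w_h\le1+C|z|^\gamma$, we get $w_h^{1/2}u_h\one_{O_h}\to w_y^{1/2}u\one_{O_y}$ in $L^2$.
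\end{proof}

We can now prove \eqref{W0}. It is enough to consider $n_+$ and $|a|\le1$. Let $B$ be the compression of the multiplier
$$
m:=\frac{(1+a)r^\gamma}{\lambda+r^\gamma}\in[0,2]
$$
to the subspace $(1+r^\gamma/\lambda)^{1/2}\cH(\Omega)$ of $L^2(\Omega)$. Since $(m-1)(1+r^\gamma/\lambda)=V/\lambda-1$, we have $n_+(\lambda;T_V)=n_+(1;B)$. Let $e_x$ be the vector of this subspace which represents evaluation at $x$. By \eqref{int}, $\|e_x\|^2\le Cr(x)^{-d}$. For an integer $l>n/\gamma$, Jensen's inequality and a dyadic decomposition in $r$ give
$$
\Tr B^l\le\int_\Omega m^l\|e_x\|^2dx\le Ch^{-n}.
$$
Further,
$$
h^n\Tr B^{l+1}=h^{-1}\int_\Omega\Psi_h\,dx,\qquad\Psi_h(x):=h^dm(x)\la B^le_x,e_x\ra\le C(h/r)^d.
$$
The region $r\ge Rh$ contributes $O(R^{-n})$. The region $r\le h/R$ contributes at most $CR^{-\gamma}h^n\Tr B^l=O(R^{-\gamma})$.

Rescale by $x=y+hz$. The multiplier $m$ converges boundedly and locally in measure. So, by Lemma \ref{l2}, the rescaled $B$ converges strongly to the corresponding operator on $X_y$. In the representation \eqref{half}, the latter is the multiplication by
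$$
b_y(\xi):=\frac{1+a_0(y)}{1+|\xi|^\gamma}.
$$
For $z\in O_y$, the rescaled evaluation vector is $\Pi_h\bigl(w_h(z)^{1/2}w_h^{-1/2}\one_Q/|Q|\bigr)$, where $Q$ is a small ball centred at $z$. Hence it converges in norm. Thus $\Psi_h(y+h\,\cdot)\to\Psi(y,r_y(\cdot))$ locally in measure on $O_y$, where
$$
\Psi(y,t)=\frac{(1+a_0(y))t^\gamma}{\tau(1)(2\pi)^n}\int b_y^l\,e^{-2t|\xi|}\frac{d\xi}{\varpi},\qquad\int_0^\infty\Psi\,dt=(2\pi)^{-n}\int b_y^{l+1}d\xi .
$$
Apply the equality case of \eqref{fat} to $\Psi_h\one_{\{1/R<r/h<R\}}$, and let $R\to\infty$. We obtain
\begin{equation}\label{tr}
\lim h^n\Tr B^{l+1}=(2\pi)^{-n}\int_\Sigma\theta\int b_y^{l+1}d\xi\,dS,\qquad l>n/\gamma.
\end{equation}
By the Weierstrass theorem, the power $z^{l+1}$ can be replaced here by $z^{l+1}f(z)$ with any $f\in C[0,2]$. Since the sets $\{b_y=1\}$ have measure zero, it can also be replaced by $\one_{(1,2]}$. Finally, $|\{b_y>1\}|=\omega_n(a_0(y))_+^{n/\gamma}$, which gives \eqref{W0}.\qed

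\subsection{A converse to Theorem \ref{t3}}
We say that $\Omega$ has exterior corkscrews if for all $y\in\partial\Omega$ and $t\le1$ the set $B(y,t)\setminus\Omega$ contains a ball of radius $ct$.

\begin{pr}\label{conv}
Let $\Omega$ have finite perimeter and exterior corkscrews, and let $\Sigma$ be its reduced boundary. Then \eqref{W0} holds for $V=r^\gamma$ if and only if \eqref{M} holds.
\end{pr}
\begin{proof}
Assume \eqref{W0}. Here $\theta=1$ on $\Sigma$, and \eqref{rh} holds without \eqref{M}. Indeed, points of $\partial O_h$ staying in a compact subset of $O_y$ would have exterior balls of fixed size nearby, contrary to the convergence in measure. So Lemma \ref{l2} and inequality \eqref{fat} are available. The eigenvalues of $B$ are $2\lambda_j/(\lambda+\lambda_j)$, where $\lambda_j$ are those of $T_V$. Hence \eqref{W0} implies \eqref{tr} by dominated convergence.

Let $h\le r(x)<2h$, and choose an exterior ball $B(x_0,ch)\subset B(x,3h)$. Take coordinates $z$ centred at $x_0$, with $x$ on the first axis. Testing with the harmonic function $|z|^{2-d-2L}\operatorname{Re}(z_1+iz_2)^L$, $L$ large, we get $\|e_x\|^2\ge ch^{-d}$. By \eqref{int}, $\la Be_x,e_x\ra\ge ch^de_x(x)^2\ge c\|e_x\|^2$. Jensen's inequality now gives $\Psi_h(x)\ge c_1>0$.

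Apply \eqref{fat} to the truncations of $\Psi_h-c_1\one_{\{h\le r<2h\}}\ge0$, and compare with \eqref{tr}. We get $\limsup h^{-1}|\{h\le r<2h\}|\le S(\Sigma)$. Summing over $h=2^{-j}t$, $j\ge1$, yields $\limsup t^{-1}|\Omega(t)|\le S(\Sigma)$. The opposite bound was noted after Lemma \ref{l1}.
\end{proof}

\section{Applications to the perturbed Krein Laplacian}\label{s5}
For any bounded $\Omega$, the Krein Laplacian $K$ is the self-adjoint operator in $L^2(\Omega)$ associated with the closed form
$$
\mathfrak k[u+v]=\|\nabla v\|^2,\qquad u\in\cH(\Omega),\quad v\in H_0^1(\Omega);
$$
see \cite{AS}. Let $\cN_\pm(\lambda)$ be the total multiplicity of the eigenvalues $\pm z$ of $K\pm V$ with $\lambda<z\le1$.

\begin{theorem}\label{t4}
Theorems \ref{t1} and \ref{t3} remain valid if $n_+(\lambda;T_V)$ is replaced by $\cN_+(\lambda)$ or by $\cN_-(\lambda)$.
\end{theorem}
\begin{proof}
Let $\mathcal F$ be the span of the Dirichlet eigenfunctions with eigenvalues at most $2\|V\|_\infty+2$, and $\mathcal G$ its orthogonal complement in $H_0^1(\Omega)$. For $0<z\le1$, the form $\mathfrak q_z$ of $K\pm(V-z)$ is at least $\frac12\|\nabla v\|^2$ on $\mathcal G$. On the closed subspace $\cH(\Omega)\dotplus\mathcal F$ of $L^2(\Omega)$ consider the Schur complement
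$$
\mathfrak s_z[u]:=\pm\min_{v\in\mathcal G}\mathfrak q_z[u+v]=\pm\mathfrak k[u]+\int(V-z)u^2\mp\sup_{0\ne v\in\mathcal G}\frac{\bigl(\int(V-z)uv\bigr)^2}{\mathfrak q_z[v]}.
$$
Its operator is $-z$ plus a compact operator, and is norm continuous in $z$. The first expression shows that $\mathfrak s_z[u]$ strictly decreases in $z$ for $u\ne0$. The dimension of the kernel of $\mathfrak s_z$ is the multiplicity of $\pm z$ as an eigenvalue of $K\pm V$. Following the mini-max eigenvalues of $\mathfrak s_z$ as they cross zero, we find that $\cN_\pm(\lambda)$ is the positive index of $\mathfrak s_\lambda$ minus that of $\mathfrak s_1$. Up to $O(1)$, this is the positive index of $\mathfrak s_\lambda$ on $\cH(\Omega)$.

On $\cH(\Omega)$, Poincar\'e's inequality gives $|\mathfrak s_\lambda[u]-q[u]|\le C\int(V-\lambda)^2u^2$. If $\partial\Omega\in C^{1,\alpha}$, Hardy's inequality allows us to insert the factor $r^2$ in this integral. Hence
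$$
|\mathfrak s_\lambda[u]-q[u]|\le C\int_\Omega(r^{\gamma+\sigma}+\lambda h^\sigma)u^2dx,
$$
with $\sigma=\gamma$ in general, and $\sigma=1$ if $\partial\Omega\in C^{1,\alpha}$. So, up to $O(1)$, both $\cN_+(\lambda)$ and $\cN_-(\lambda)$ lie between
$$
n_+\bigl(\lambda(1+Ch^\sigma);T_{V-Cr^{\gamma+\sigma}}\bigr)\quad\text{and}\quad n_+\bigl(\lambda(1-Ch^\sigma);T_{V+Cr^{\gamma+\sigma}}\bigr).
$$
The factors $a\pm Cr^\sigma$ satisfy the hypotheses of the respective theorem, with the same $a_0$.
\end{proof}

{\em Remark}: For smooth data, \cite[Corollary 5.1]{BR} gives the two-sided absolute remainders $O(\lambda^{-1/(2\gamma)})$ if $d=2$, and $O(\lambda^{-6/(5\gamma)})$ if $d=3$. Theorem \ref{t4} replaces them by $O(1)$ and $O(\lambda^{-1/\gamma})$, and requires only Lipschitz $a$ and $\partial\Omega\in C^{1,\alpha}$ with $\alpha>1/2$.

\end{document}
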